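# The exact generality of Bäcklund transformations of hyperbolic Monge–Ampère systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clelland classified the homogeneous rank-one Bäcklund transformations between hyperbolic Monge–Ampère systems. Without homogeneity, Hu proved that the generic ones depend on at most six functions of three variables. We show that the exact answer is two functions of three variables, and that the same answer holds for all non-holonomic transformations, generic or not. We classify the families that attain this bound. We also prove that the analytic transformations without first integrals form finitely many finite-dimensional families.

## 1. Introduction

Throughout, a *transformation* is a rank-one Bäcklund transformation between two hyperbolic Monge–Ampère systems in the sense of Clelland [C]. Everything is local.

### Known results

Clelland's main theorem lists the homogeneous transformations in fifteen types. Without homogeneity there are results for special kinds of equations: Darboux integrable equations [CI1, AF], equations of sine-Gordon type [CI2], and Euler–Lagrange systems [H2].

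The best general result I know of is due to Hu [H1], who asked what initial data are needed to determine a transformation. He proved that a *generic* transformation is determined by **at most six functions of three variables** [H1, Theorem 5.2], and he classified certain subfamilies of cohomogeneity at most three. This is only an upper bound, and it does not cover non-generic transformations.

We determine the exact generality and the families that realize it, assuming neither homogeneity nor genericity.

### Setting

Clelland's structure equations ([C, §2]; see also [H1, Proposition 4.1]) say that a transformation is a splitting
$$T\mathcal B=\langle X\rangle\oplus\langle Y\rangle\oplus E\oplus F$$
of the tangent bundle of a 6-manifold, with $E,F$ of rank two, satisfying the two conditions below. Put $D=\langle X,Y\rangle$ and $H=E\oplus F$. Choose frames $e_1,e_2$ of $E$ and $f_1,f_2$ of $F$, and write
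$$[e_1,e_2]\equiv t_E+c_F \bmod E,\qquad [f_1,f_2]\equiv t_F+c_E \bmod F,\qquad [X,Y]\equiv b_E+b_F \bmod D,$$
with $t_E,t_F\in D$, $\ b_E,c_E\in E$ and $b_F,c_F\in F$.

* **(B1)** $[U,V]\subset U+V$ for every pair of distinct summands other than $\{\langle X\rangle,\langle Y\rangle\}$.
* **(B2)** The vectors $X,Y,t_E,t_F$ are pairwise independent.

The two Monge–Ampère systems live on the leaf spaces of $Y$ and of $X$. If our frame is dual to Clelland's coframe $(\theta_1,\theta_2,\omega^1,\dots,\omega^4)$, then $b_E,b_F,c_E,c_F$ are, up to sign, her vectors $(B_1,B_2)$, $(B_3,B_4)$, $(C_1,C_2)$, $(C_3,C_4)$.

A transformation is *holonomic* if $b_E=b_F=0$. It is *generic* in Hu's sense if $b_E\wedge c_E\ne0$ and $b_F\wedge c_F\neq0$.

For a distribution $V$, let $V'=V+[V,V]$, let $V^\infty$ be the span of all iterated brackets, and let $k_V$ be the corank of $V^\infty$ at a general point. Thus $k_V$ is the number of first integrals of $V$. By (B2), $T\mathcal B=E'\oplus F'$, with both summands of rank three.

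The distribution $H$ determines the pair $\{E,F\}$: these are the kernels of the two degenerate members of the pencil of 2-forms given by the bracket $\Lambda^2H\to T\mathcal B/H$.

### Generality

We measure generality in the standard way, by counting differential invariants (see [Kr]). Encode a splitting by its four projectors $\Pi_X,\Pi_Y,\Pi_E,\Pi_F$.

A *class* is a collection of transformations on open subsets of $\mathbb R^6$, closed under restriction and orientation-preserving changes of coordinates. It is *irreducible* if the differential polynomials in the projectors that vanish on it form a prime ideal. By the Ritt–Raudenbush basis theorem [Ko], the ideal of any class is the intersection of the ideals of finitely many irreducible subclasses. A property holds for the *general member* of an irreducible class if it holds wherever some fixed differential polynomial outside the ideal is nonzero.

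For an irreducible class, let $J_n$ be the Zariski closure of the set of its $n$-jets at $0$. The group $\Gamma_n$ of $(n+1)$-jets of coordinate changes fixing $0$ acts on $J_n$. Let $m(n)$ be the codimension of a general orbit, which is the number of independent differential invariants of order at most $n$. We shall see that either $m(n)$ is bounded, or
$$m(n)=s\,\frac{n^k}{k!}+O(n^{k-1})$$
for some integers $s,k\ge 1$. Accordingly, the class *depends on constants*, or *on $s$ functions of $k$ variables*. For involutive structure equations, $s$ is the last nonzero Cartan character $s_k$, which is the count used in [H1].

The generality of an arbitrary class is the largest generality of an irreducible subclass, comparing first $k$ and then $s$.

### Three families

**Type $\mathrm I_\ell$ ($\ell=2,3$).** Let $G$ be an $\ell$-dimensional Lie group whose Lie algebra is generated by two elements. Let $X,Y$ be the corresponding infinitesimal left translations of $\mathcal B=G\times\mathbb R^{6-\ell}$. Take any $G$-invariant $H=E\oplus F$ for which (B1) and (B2) hold. This is an open condition on the 1-jet of the invariant distribution $H$.

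**Type II.** Let $\mathcal B=\mathbb R^3\times\mathbb R^3$, and let $E,F$ be the contact planes of $\eta_i=dz_i-p_i\,dx_i$ ($i=1,2$) in the two factors. Denote by
$$S_h=-h_p\,\partial_x+(h-ph_p)\,\partial_z+(h_x+ph_z)\,\partial_p$$
the contact vector field with Hamiltonian $h$. For functions $h_i(x_i,p_i,z_i)$ with $h_1h_2(h_1-h_2)\neq0$, take
$$X=S_{h_1}+S_{h_2},\qquad Y=\partial_{z_1}+\partial_{z_2}.$$

**Type III.** Let $\alpha_1,\alpha_2$ be 1-forms on a 3-manifold $Q$, put $\eta=\alpha_2-\alpha_1$, and suppose that $\eta\wedge d\alpha_1$, $\eta\wedge d\alpha_2$, $\eta\wedge d\eta$ are nonzero. On $\mathbb R^3\times Q$ put $\theta_i=dz-p\,dx-\alpha_i$ and $E=\langle\partial_x+p\partial_z,\partial_p\rangle$. Inside $\{dx=dp=0\}$ put
$$F=\ker\theta_1\cap\ker\theta_2,\qquad \langle Y\rangle=\ker\theta_1\cap\ker d\alpha_1,\qquad \langle X\rangle=\ker\theta_2\cap\ker d\alpha_2 .$$

Types I and II are instances of the classical construction by symmetry reduction [Go, AF]. Types II and III relate the wave equation to itself. I claim no novelty for the constructions. The new results are the following.

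### Results

**Theorem A (exact generality).**

1. The class of all transformations depends on exactly two functions of four variables.
2. The class of non-holonomic transformations depends on exactly two functions of three variables. So does the class of generic transformations.

**Theorem B (the largest families).** Let $\mathcal C$ be an irreducible class.

1. If $\mathcal C$ depends on two functions of four variables, its general member is of type $\mathrm I_2$.
2. If its general member is non-holonomic and $\mathcal C$ depends on two functions of three variables, then its general member is of type $\mathrm I_3$, II or III, up to interchanging $E$ and $F$.

Conversely, each of these types attains the stated generality.

Thus every other irreducible non-holonomic class depends on at most one function of three variables.

**Theorem C (first integrals and finiteness).**

1. An irreducible class depends on functions of at most $\max(k_D,k_E,k_F)$ variables, and on constants if this maximum is $0$. If $k_D>\max(k_E,k_F)$, it depends on at most two functions of $k_D$ variables.
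2. There is a finite list of systems
$$d\omega^i=-\tfrac12c^i_{jk}(I)\,\omega^j\wedge\omega^k,\qquad dI^\alpha=\Phi^\alpha_i(I)\,\omega^i,\tag{1}$$
each with finitely many functions $I^\alpha$ and with $c,\Phi$ rational, that has the following property. Every analytic transformation with $k_D=k_E=k_F=0$ has, near each point of a dense open set, an adapted coframe satisfying one of these systems.

By Cartan's uniqueness theorem, a solution germ of (1) is determined by the value of $I$ at the base point. So part 2 extends the finiteness of Clelland's list from homogeneous transformations to all analytic transformations without first integrals. The latter include her Case 3D, and in particular the classical pseudospherical transformation. The list in part 2 is shown to exist but is not computed.

The upper bounds come from computing symbols of the linearization of (B1) in two gauges, with weights in the manner of Douglis and Nirenberg, and then using the integrability of characteristics.

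## 2. Bracket identities and normal forms

Every statement below has counterparts under $E\leftrightarrow F$ and $X\leftrightarrow Y$, which we use freely. Equalities are understood to hold identically. Parts (i) and (ii) of the first lemma are in [C].

**Lemma 1.**

* (i) If $c_F=0$, then $b_F=0$.
* (ii) If $b_F=0$, then $b_E=0$ or $c_F=0$.
* (iii) If $b_F\wedge c_F=0$, then $k_D>0$.

*Proof.* By (B1) and the Jacobi identity,
$$[X,E']\subset E'+\langle X\rangle,\qquad [Y,E']\subset E'+\langle Y\rangle. \tag{2}$$

(i) Here $E'+\langle X\rangle=E+D$, so (2) gives $[X,Y]\in E+D$.

(ii) Here $[D,E+D]\subset E+D$, so $[[X,Y],E]\subset E+D$. Hence $[b_E,E]\subset E+D$. If $b_E\ne0$, this says $c_F=0$.

(iii) By (i), $b_F\in\langle c_F\rangle$, so $[X,Y]\in E'+D$. By (2), $E'+D$ is stable under brackets with $D$. It therefore contains $D^\infty$, and it has rank at most five. ∎

**Lemma 2.** If $E'$ and $F'$ are involutive, the transformation is of type II.

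*Proof.* Locally $\mathcal B=\mathcal B_1\times\mathcal B_2$, with $E'$ and $F'$ tangent to the factors. The Cauchy characteristics of $E+F'$ contain $F$, hence $F'$. So $E$ comes from a contact structure $\ker\eta_1$ on $\mathcal B_1$. Likewise $F$ comes from a contact structure $\ker\eta_2$ on $\mathcal B_2$.

By (2), $\langle Y\rangle$ projects to a line field on each factor. By (B2), these line fields are transverse to the contact planes. So we may take $Y=tY_1+Y_2$, where $Y_i$ is a vector field on $\mathcal B_i$ with $\eta_i(Y_i)=1$.

Let $e$ be a section of $E$ defined on $\mathcal B_1$. The bracket $[Y,e]=t[Y_1,e]-e(t)Y_1$ lies in $E'\cap(E+\langle Y\rangle)=E$. Hence $e(\log|t|)=\eta_1([Y_1,e])$ is a function on $\mathcal B_1$. Since $E$ generates $T\mathcal B_1$, we get $t=t_1t_2$ with $t_i$ a function on $\mathcal B_i$.

After rescaling, $Y$ is therefore a sum of vector fields on the two factors. The same bracket computation shows that both are contact vector fields. The argument applies to $X$ as well. Finally, rescale the $\eta_i$ so that the two summands of $Y$ are their Reeb fields, and apply Darboux's theorem. ∎

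**Lemma 3.** If $c_E=0$ and $E'$ is involutive, the transformation is of type III.

*Proof.* By Lemma 1, $b_E=0$, so $F+D$ is involutive. Let $\Sigma$ be its two-dimensional leaf space, and let $e_1,e_2\in E$ lift coordinate vector fields on $\Sigma$. They preserve $F+D$. By (B1) they therefore preserve each of $\langle X\rangle,\langle Y\rangle,F$. So does $Z=[e_1,e_2]$, which spans the line $E'\cap(F+D)$.

We have $[e_i,Z]=\mu_iZ$ for some functions $\mu_i$, and $\mu_iZ$ also preserves $\langle X\rangle,\langle Y\rangle,F$. Since $Z$ lies in none of these, the $\mu_i$ are functions on $\Sigma$. The Jacobi identity gives $e_1\mu_2=e_2\mu_1$. Hence $Z=\kappa Z_0$, where $\kappa$ is a function on $\Sigma$ and $[e_i,Z_0]=0$.

Changing coordinates on $\Sigma$, we arrange $[e_1,e_2]=-Z_0$. Now $e_1,e_2,Z_0$ generate a free local action of the Heisenberg group. So there are coordinates $(x,p,z,q^1,q^2,q^3)$ with
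$$e_1=\partial_x+p\partial_z,\qquad e_2=\partial_p,\qquad Z_0=\partial_z.$$

The annihilators of $H+\langle Y\rangle$ and $H+\langle X\rangle$ are spanned by forms $\theta_i=dz-p\,dx-\alpha_i$, where each $\alpha_i$ is a combination of the $dq^j$. The action preserves $F+\langle Y\rangle$ and $F+\langle X\rangle$, so the coefficients of $\alpha_i$ depend only on $q$. Finally, $[Y,F]\subset F+\langle Y\rangle$ gives $Y\in\ker d\alpha_1$, and likewise $X\in\ker d\alpha_2$. Condition (B2) gives the required inequalities. ∎

## 3. The module of infinitesimal invariants

In §§3–5 we fix an irreducible class. Let $K$ be the fraction field of the ring of differential polynomials modulo its ideal. It carries commuting derivations $\partial_1,\dots,\partial_6$.

Vector fields are now elements of $T=K^6$, with the usual formula for the bracket. The projectors give a splitting of $T$ satisfying (B1) and (B2), and we choose an adapted frame over $K$. Identities and inequalities over $K$ hold for the general member. The numbers $k_D,k_E,k_F$ are computed over $K$.

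### Facts on filtered modules

Let $\mathcal D=K[\partial_1,\dots,\partial_6]$ be the ring of linear differential operators, and let $R=\operatorname{gr}\mathcal D=K[\xi_1,\dots,\xi_6]$. Write $\xi(v)$ for the symbol of $v\in T$. The Poisson bracket on $R$ satisfies $\{\xi(u),\xi(v)\}=\xi([u,v])$.

Let $M$ be a $\mathcal D$-module with finitely many generators $g_j$. Any choice of integer *weights* $w_j$ defines a good filtration $M_n=\sum_j\mathcal D_{n-w_j}g_j$. The classes $\bar g_j$, taken in degree $w_j$, generate $\operatorname{gr}M$. The part of highest weighted order of a relation among the $g_j$ gives a relation among the $\bar g_j$.

We use three facts.

**(F1)** ([HTT, Appendix D].) The support $\operatorname{Ch}M$ of $\operatorname{gr}M$ does not depend on the good filtration. Neither does the *multiplicity*, that is, the length of $(\operatorname{gr}M)_{\mathfrak p}$, at a minimal prime $\mathfrak p$ of the support. The filtration induced on a submodule $N$ is good, and $\operatorname{gr}N\subset\operatorname{gr}M$.

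By the theory of Hilbert polynomials, if $\dim\operatorname{Ch}M=k\geq1$, then $\dim_KM_n=sn^k/k!+O(n^{k-1})$. Here $s$ is the sum of multiplicity times degree over the $k$-dimensional components. Otherwise $\dim_KM<\infty$.

**(F2)** (Gabber [Ga].) The radical of $\operatorname{Ann}\operatorname{gr}M$ is closed under the Poisson bracket, and hence so is each of its minimal primes. Gabber's theorem holds for any filtered ring whose associated graded ring is a commutative Noetherian $\mathbb Q$-algebra.

**(F3)** If $\xi(u)$ and $\xi(v)$ annihilate $(\operatorname{gr}M)_{\mathfrak p}$, then so does $\xi([u,v])$.

To prove (F3), note that $\operatorname{Ann}\operatorname{gr}M$ is closed under the Poisson bracket. Indeed, if operators of orders $i,j$ raise the filtration by at most $i-1,j-1$, their commutator raises it by at most $i+j-2$. Choose $r\notin\mathfrak p$ with $r\xi(u)$ and $r\xi(v)$ in the annihilator. Modulo these two elements, $\{r\xi(u),r\xi(v)\}\equiv r^2\xi([u,v])$, which proves the claim.

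### Invariants

Let $\Omega=\Omega_{K/\mathbb R}$ be the space of Kähler differentials, with universal derivation $\delta$. It is a $\mathcal D$-module with $\partial_i\delta=\delta\partial_i$, generated by the entries of the $\delta\Pi_U$. Giving these weight $0$, we get a filtration with $\dim_K\Omega_n=\dim J_n$.

Let $\nu=\sum\nu^i\partial_i$ be an indeterminate vector field. The ideal of the class is invariant under coordinate changes, so the substitution $\delta\Pi_U\mapsto\mathcal L_\nu\Pi_U$ defines a $\mathcal D$-linear map
$$\gamma:\Omega\longrightarrow\bigoplus_{i=1}^6\mathcal D\,\nu^i .$$
Put $N=\ker\gamma$.

The coefficients in $\gamma|_{\Omega_n}$ of the derivatives of $\nu$ of positive order are the infinitesimal generators of $\Gamma_n$. Their rank is the dimension of a general orbit. There are only six other coefficients, those of the $\nu^i$ themselves. Hence
$$m(n)=\dim_K(N\cap\Omega_n)+O(1). \tag{3}$$
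By (F1), the generality of the class is therefore determined by $\operatorname{Ch}N$ and its multiplicities.

### Gauges

For $v$ in a summand $U$, put
$$a(v)=(\delta\Pi_U)v=(1-\Pi_U)\,\delta v\in\Omega\otimes T,$$
and extend $a$ linearly over $K$. Write $a^W=\Pi_Wa$ and $a^D=a^X+a^Y$.

If $v\in U\neq W$, then $(\delta\Pi_W)v=-a^W(v)$. So the frame components of $a$ generate $\Omega$. Also $\gamma(a(v))=(1-\Pi_U)[\nu,v]$ for $v\in U$.

**Lemma 4.** The module $N$ embeds in the quotient of $\Omega$ by the $\mathcal D$-submodule generated by either of the following sets of six components:
$$\text{(gauge 1)}\quad a(e_1),\ a^E(f_1);\qquad\qquad\text{(gauge 2)}\quad a(Y),\ a^Y(X).$$

*Proof.* Let $\nu_1,\dots,\nu_6$ be the frame components of $\nu$. In either case the six elements $g_j$ can be ordered so that $\gamma(g_j)=-v_j\cdot\nu_j$ plus terms of order zero, where each $v_j$ is a frame vector. Suppose $\sum P_jg_j\in N$, with the operators $P_j$ not all zero. Applying $\gamma$ and taking the terms of highest order gives a nontrivial $R$-linear relation among the $\xi(v_j)\nu_j$. This is impossible. ∎

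### The linearized equations

Brackets extend to module-valued vector fields by
$$[u,\zeta\otimes w]=(u\cdot\zeta)\otimes w+\zeta\otimes[u,w],$$
and $\delta[u,v]=[\delta u,v]+[u,\delta v]$.

Let $U,V,W$ be summands with $W\ne U,V$ and $\Pi_W[U,V]=0$. Apply $\delta$ to $\Pi_W[u,v]=0$ for $u\in U$, $v\in V$. The $U$-component of $\delta u$ and the $V$-component of $\delta v$ contribute nothing, so
$$\Pi_W\big([a(u),v]+[u,a(v)]-a([u,v])\big)=0 .$$

Let $\sigma$ denote the area forms on $E$ and $F$ with $\sigma(e_1,e_2)=\sigma(f_1,f_2)=1$. Let vector fields act on frame components, and identify a multiple of $X$ or of $Y$ with its coefficient. Expanding the last equation by (B1), we obtain, for $e\in E$ and $f\in F$:
$$e\cdot a^D(f)-f\cdot a^D(e)+\sigma(a^F(e),f)\,t_F+\sigma(e,a^E(f))\,t_E\equiv0\mod a^D|_H,\tag{4}$$
$$X\cdot a^F(e)-e\cdot a^F(X)+\sigma(a^E(X),e)\,c_F+a^Y(e)\,b_F\equiv0\mod a^F(X),\ a^F|_E,\tag{5}$$
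$$X\cdot a^Y(e)-e\cdot a^Y(X)+\sigma(a^E(X),e)\,\Pi_Yt_E\equiv0\mod a^Y(X),\ a^Y|_E.\tag{6}$$
Here "mod" allows $K$-linear combinations of the listed components, *undifferentiated*. Equations (5) and (6) also hold with $E\leftrightarrow F$, and with $X\leftrightarrow Y$. The latter exchange reverses the signs of $b_E$ and $b_F$.

If $c_F=0$ in $K$, we may also take $U=V=E$ and $W=F$. This gives
$$e_1\cdot a^F(e_2)-e_2\cdot a^F(e_1)-a^F(t_E)\equiv0\mod a^F|_E.\tag{7}$$

## 4. Symbol computations

For $V\in\{D,E,F\}$, let $\mathfrak p_V\subset R$ be the prime ideal generated by $\xi(V^\infty)$. It defines a linear space of dimension $k_V$.

**Proposition 5.**

* (a) Every minimal prime of $\operatorname{Ch}N$ contains $\mathfrak p_D$, $\mathfrak p_E$ or $\mathfrak p_F$.
* (b) Suppose that $D^\infty$ contains neither $E$ nor $F$. Then $N$ has multiplicity at most $2$ at $\mathfrak p_D$. The multiplicity is at most $1$ if $c_E=0$ or $c_F=0$.

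*Proof.* Let $\mathfrak p$ be a prime containing neither $\xi(E)$ nor $\xi(F)$. Choose the frame so that $\xi(e_1),\xi(f_1)\notin\mathfrak p$. Let $M\supset N$ be the quotient of $\Omega$ in gauge 1. Give the components of $a^X,a^Y$ weight $0$, and those of $a^E,a^F$ weight $1$.

In degrees $1,2,1$ respectively, equations (4)–(6) give
$$\xi(e)\bar a^D(f)-\xi(f)\bar a^D(e)+\sigma(\bar a^F(e),f)\,t_F+\sigma(e,\bar a^E(f))\,t_E=0,\tag{8}$$
$$\xi(X)\,\bar a^F(e)=\xi(e)\,\bar a^F(X),\tag{9}$$
$$\xi(X)\bar a^Y(e)-\xi(e)\bar a^Y(X)+\sigma(\bar a^E(X),e)\,\Pi_Yt_E=0.\tag{10}$$

We work in $(\operatorname{gr}M)_{\mathfrak p}$, where $\xi(e_1)$ and $\xi(f_1)$ are invertible.

Evaluate (9) and its counterparts on $e_1$ and $f_1$. By the gauge conditions, the $E$- and $F$-components of $\bar a(X)$ and $\bar a(Y)$ vanish. Then (10) and its counterpart, evaluated on $e_1$, give $\bar a^Y(X)=\bar a^X(Y)=0$. Thus $\bar a(X)=\bar a(Y)=0$. By (9) again, $\xi(X)$ and $\xi(Y)$ annihilate $\bar a^F|_E$ and $\bar a^E|_F$.

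Put
$$e_0=e_2-\frac{\xi(e_2)}{\xi(e_1)}e_1,\qquad f_0=f_2-\frac{\xi(f_2)}{\xi(f_1)}f_1,$$
so that $\xi(e_0)=\xi(f_0)=0$. Equation (8) extends bilinearly over $R_{\mathfrak p}$. Evaluate it on $(e_0,f_0)$. Since $t_E,t_F$ are independent, both $\sigma$-terms vanish. Therefore
$$\bar a^F(e_0)=u_1\,f_0,\qquad \bar a^E(f_0)=u_2\,e_0$$
for some $u_1,u_2\in(\operatorname{gr}M)_{\mathfrak p}$. Evaluating (8) on $(e_1,f_1)$, $(e_0,f_1)$ and $(e_1,f_0)$ gives
$$\bar a^D(f_1)=0,\qquad \xi(f_1)\,\bar a^D(e_0)=-u_1t_F,\qquad \xi(e_1)\,\bar a^D(f_0)=-u_2t_E.\tag{11}$$

Hence $u_1,u_2$ generate $(\operatorname{gr}M)_{\mathfrak p}$. This module is annihilated by $\xi(X)$ and $\xi(Y)$, and so, by (F3), by $\mathfrak p_D$.

(a) Let $\mathfrak p$ be a minimal prime of $\operatorname{Ch}N$. If it contains $\xi(E)$ or $\xi(F)$, it contains $\mathfrak p_E$ or $\mathfrak p_F$ by (F2). Otherwise $(\operatorname{gr}M)_{\mathfrak p}$ is nonzero and is annihilated by $\mathfrak p_D$, so $\mathfrak p\supset\mathfrak p_D$.

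(b) For $\mathfrak p=\mathfrak p_D$, the module $(\operatorname{gr}M)_{\mathfrak p}$ is a vector space over the residue field, spanned by $u_1,u_2$. If $c_F=0$, then (7) in degree $2$ gives $\xi(e_1)\bar a^F(e_2)=0$, so $u_1=0$. In the same way, $c_E=0$ gives $u_2=0$. ∎

**Proposition 6.** Suppose that $E'$ is involutive, and let $s_E$ be the multiplicity of $N$ at $\mathfrak p_E$. Then:

* (a) $s_E\le2$.
* (b) If $c_E\neq0$, then $s_E\le1$.
* (c) If $c_F=0$, then $s_E=0$.
* (d) If $D'$ is involutive of rank three, then $s_E\le\dim(F\cap D')$.

*Proof.* By (B2), $\xi(X)$, $\xi(Y)$ and $\xi(f_1)$ lie outside $\mathfrak p_E$. Let $M\supset N$ be the quotient of $\Omega$ in gauge 2. Give its generators the following weights.

| Components | Weight |
|---|---|
| $a^F(X)$ | $1$ |
| $a^E(X)$, $a^Y(f_i)$ | $0$ |
| $a^Y(e_i)$ | $-1$ |
| $a^X(e_i)$, $a^X(f_i)$, $a^F(e_i)$, $a^E(f_i)$ | $-2$ |

We work in $(\operatorname{gr}M)_{\mathfrak p_E}$. Since $a(Y)=0$, the versions of (5) and (6) for $Y$ say, in degree $-1$, that $\xi(Y)$ annihilates the generators of weight $-2$. So these generators vanish.

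The four versions of (5) and (6) for $X$ give, in degrees $2,1,0,1$ respectively,
$$\xi(e)\,\bar a^F(X)=0,\qquad \xi(f)\,\bar a^E(X)=\sigma(\bar a^F(X),f)\,c_E,\tag{12}$$
$$\xi(X)\,\bar a^Y(e)=-\sigma(\bar a^E(X),e)\,\Pi_Yt_E,\qquad \xi(X)\,\bar a^Y(f)=-\sigma(\bar a^F(X),f)\,\Pi_Yt_F.$$
Thus the two components of $\bar a^F(X)$ generate the module. It is annihilated by $\xi(E)$, and so, by (F3), by $\mathfrak p_E$. This proves (a).

(b) Take $f=f_0$ in (12), with $f_0$ as in the previous proof. If $c_E\ne0$, we get $\sigma(\bar a^F(X),f_0)=0$, so one generator suffices.

(c) Equation (7) in degree $1$ gives $\bar a^F(t_E)=0$. Since $a(Y)=0$ and $\Pi_Xt_E\neq0$, this means $\bar a^F(X)=0$.

(d) Write $[Y,[Y,X]]=\kappa_1X+\kappa_2Y+\kappa_3[Y,X]$ and apply $\delta$. In $M\otimes T$ we have $\delta Y=\zeta\otimes Y$ and $\delta X=\zeta'\otimes X+a(X)$ for some $\zeta,\zeta'\in M$. Since $D'$ is involutive, all terms involving $\zeta$, $\zeta'$ or $\delta\kappa_i$ lie in $M\otimes D'$. Hence
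$$[Y,[Y,a(X)]]\equiv\kappa_1a(X)+\kappa_3[Y,a(X)]\mod M\otimes D'.$$
In degree $3$ this says that $\xi(Y)^2\,\bar a^F(X)$ vanishes modulo $D'$. So $\bar a^F(X)$ takes values in $F\cap D'$, and $\dim(F\cap D')$ generators suffice. ∎

The next proposition treats equality in Proposition 5(b).

**Proposition 7.** Suppose that $D'$ is involutive, of rank $\ell\in\{2,3\}$, and that $D'\cap E=D'\cap F=0$. If $N$ has multiplicity $2$ at $\mathfrak p_D$, then the general member is of type $\mathrm I_\ell$.

*Proof.* **Step 1: the obstruction to $Y$ being a symmetry.** Define a linear form $\lambda$ on $H$ by $[Y,v]\equiv\lambda(v)Y \bmod H$. The Jacobi identity for $Y,e,f$, taken modulo $H$, gives
$$\lambda([e,f])=e\,\lambda(f)-f\,\lambda(e).$$
Extend $\lambda$ to $T$ by choosing $\lambda(t_E)$ and $\lambda(t_F)$ so that $d\lambda(e_1,e_2)=d\lambda(f_1,f_2)=0$. Then $\rho=d\lambda$ vanishes on $\Lambda^2H$. We claim that $\rho=0$.

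**Step 2: linearization.** Let $M$ be as in Proposition 5. Adjoin a generator $\varphi$ subject to one relation:
$$\widetilde M=(M\oplus\mathcal D\varphi)\,/\,\mathcal D\big(e_1\cdot\varphi-(\delta\lambda)(e_1)\big).$$
Since $\mathcal D$ is a domain, $M$ embeds in $\widetilde M$. The $\widetilde M$-valued 1-form $\mu=\delta\lambda-d\varphi$ satisfies $\mu(e_1)=0$ and $d\mu=\delta\rho$. Applying $\delta$ to $\rho(e,f)=0$ gives
$$e\cdot\mu(f)-f\cdot\mu(e)-\mu([e,f])+\rho(a^D(e),f)+\rho(e,a^D(f))=0 .$$

Let $M^+\subset\widetilde M$ be generated by $M$ and the components of $\mu|_H$. Keep the weights of Proposition 5 and give the new generators weight $-1$. All relations derived in that proof remain valid in $(\operatorname{gr}M^+)_{\mathfrak p_D}$. Since $[e,f]\in H$, we also have, in degree $0$,
$$\xi(e)\bar\mu(f)-\xi(f)\bar\mu(e)+\rho(\bar a^D(e),f)+\rho(e,\bar a^D(f))=0.\tag{13}$$

Taking first $e=e_1$ and then $f=f_1$ expresses $\bar\mu|_H$ through $\bar a$. So $(\operatorname{gr}M^+)_{\mathfrak p_D}$ is again a vector space over the residue field, spanned by $u_1,u_2$. Since $N\subset M^+$ has multiplicity $2$, these two elements are independent.

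**Step 3: $\rho=0$.** Evaluate (13) on $(e_0,f_0)$ and use (11):
$$\frac{\rho(t_F,f_0)}{\xi(f_1)}\,u_1+\frac{\rho(e_0,t_E)}{\xi(e_1)}\,u_2=0 .$$
Both coefficients therefore vanish in the residue field. For the second one, this means that the vector
$$\rho(e_2,t_E)\,e_1-\rho(e_1,t_E)\,e_2$$
lies in $D'\cap E=0$. So $\rho(E,t_E)=0$, and likewise $\rho(F,t_F)=0$.

The identity $d\rho(e_1,e_2,f)=0$ gives $\rho(t_E,F)=0$, and likewise $\rho(t_F,E)=0$. Thus $H\subset\ker\rho$. The kernel of a closed form is closed under brackets, and $H'=T$. Hence $\rho=0$.

**Step 4: the Lie algebra.** On the general member we can now write $\lambda=d\log\kappa$ locally, and then $\kappa Y$ preserves $H$. The same argument applies to $X$. After rescaling, $X$ and $Y$ preserve $H$, and hence $E$ and $F$.

Let $X_1,\dots,X_\ell$ be the frame $X,Y$ or $X,Y,[X,Y]$ of $D'$. The bracket of two of these fields has the form $\sum\kappa_iX_i$ and preserves $E$. So for $e\in E$ we have
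$$\sum e(\kappa_i)X_i\in E\cap D'=0.$$
Thus $E$ annihilates the $\kappa_i$, and so does $F$. Hence the $\kappa_i$ are constants. The $X_i$ therefore generate a free local action of an $\ell$-dimensional Lie group preserving $E$ and $F$. This is type $\mathrm I_\ell$. ∎

## 5. Upper bounds and classification

**Proof of Theorem C(1).** The first assertion follows from (3), (F1) and Proposition 5(a). Suppose $k_D>\max(k_E,k_F)$. Then $D^\infty$ contains neither $E$ nor $F$, and $\mathfrak p_D$ defines the only possible component of $\operatorname{Ch}N$ of dimension $k_D$. It has degree one, so Proposition 5(b) gives the second assertion. ∎

**Proof of the upper bounds in Theorem A, and of Theorem B(1), (2).**

Suppose first that $b_E=b_F=0$ in $K$. Then $k_D=4$ and $k_E,k_F\le3$. By Theorem C(1), the class depends on at most two functions of four variables. In the case of equality, Proposition 7 gives type $\mathrm I_2$.

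Now suppose that the general member is non-holonomic. Then $D',E',F'$ all have rank three, so $\dim\operatorname{Ch}N\le3$. For $V\in\{D,E,F\}$, let $s_V$ be the multiplicity of $N$ at $\mathfrak p_V$ if $V'$ is involutive, and let $s_V=0$ otherwise. By (3) and Proposition 5(a),
$$m(n)=s\,\frac{n^3}{6}+O(n^2),\qquad s=s_D+s_E+s_F .$$
Note that $D'\cap H=\langle b_E+b_F\rangle$. Interchanging $E$ and $F$ if necessary, assume $b_F\neq0$. Then $c_F\ne0$ by Lemma 1(i). There are three cases.

*Case 1: $b_E\neq0$ and $D'$ is involutive.* Then $D'\cap E=D'\cap F=0$, so $s_E=s_F=0$ by Proposition 6(d). By Proposition 5(b), $s=s_D\le2$. If $s=2$, Proposition 7 gives type $\mathrm I_3$.

*Case 2: $b_E\ne0$ and $D'$ is not involutive.* Then $s_D=0$, and $c_E\neq0$ by Lemma 1(i). Proposition 6(b) gives $s_E,s_F\le1$, so $s\le 2$. If $s=2$, both $E'$ and $F'$ are involutive, and Lemma 2 gives type II.

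*Case 3: $b_E=0$.* Then $c_E=0$ by Lemma 1(ii). Hence $s_F=0$ by Proposition 6(c), and $s_D\le1$ by Proposition 5(b). If $s_D=1$, then $s_E\le1$ by Proposition 6(d). If $s_D=0$, then $s_E\le2$ by Proposition 6(a). So $s\le2$. If $s=2$, then $s_E\ge1$, so $E'$ is involutive and Lemma 3 gives type III. ∎

## 6. Lower bounds

### Existence

Type $\mathrm I_\ell$ is nonempty for every choice of $G,X,Y$. Let $q^j$ be coordinates on $\mathbb R^{6-\ell}$. Define $H$ by two invariant 1-forms $\theta_1,\theta_2$ that are dual to $X,Y$ at the base point. The space $H$ meets the tangent space of the orbit in dimension $\ell-2\le1$. So every 2-form on $H$ lies in the ideal generated by the $dq^j$.

By choosing the first $q$-derivatives of the coefficients of $\theta_i$, we may therefore prescribe $d\theta_i|_H$ arbitrarily at the base point. The choice $\omega^1\wedge\omega^2\pm\omega^3\wedge\omega^4$ yields (B1) and (B2) nearby. Type $\mathrm I_3$ is always non-holonomic.

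For type II, take $h_i=i+x_i+p_iz_i$. Then $[X,Y]=\partial_{x_1}+\partial_{x_2}$, and at the origin
$$X=\partial_{z_1}+2\partial_{z_2}+\partial_{p_1}+\partial_{p_2}.$$
At the origin we thus have $b_E=\partial_{x_1}$ and $b_F=\partial_{x_2}$, and
$$\partial_{z_1}=2Y-X+\partial_{p_1}+\partial_{p_2},\qquad \partial_{z_2}=X-Y-\partial_{p_1}-\partial_{p_2}.$$
Hence $c_E$ and $c_F$ are nonzero multiples of $\partial_{p_1}$ and $\partial_{p_2}$. So this transformation is **generic**, as are all nearby ones.

Replacing $h_1$ by the constant $1$ gives a non-holonomic example with $c_E=0$. It is of type III by Lemma 3.

### Counting

Fix one of the types, together with the example above. Its data consist of $r$ free functions of $k$ variables:

| Type | Data | $k$ | $r$ |
|---|---|---|---|
| $\mathrm I_\ell$ | a map $\mathbb R^{6-\ell}\to\mathrm{Gr}_4(\mathbb R^6)$ | $6-\ell$ | $8$ |
| II | $h_1,h_2$ | $3$ | $2$ |
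| III | $\alpha_1,\alpha_2$ | $3$ | $6$ |

Let the data vary with their 3-jet at the origin in a small ball. Let $U_n$ be the semialgebraic set of $n$-jets of the resulting splittings. The splitting determines the data, up to one constant in type II, so
$$\dim U_n=r\,n^k/k!+O(n^{k-1}).$$

Consider the class of transformations locally equivalent to these germs. It is irreducible, because for each $n$ its set of $n$-jets is the image of a connected manifold under an analytic map. The fibre of the action map $\Gamma_n\times U_n\to J_n$ over $u\in U_n$ has dimension $\dim\operatorname{Stab}(u)+\dim(U_n\cap\Gamma_nu)$. Therefore
$$m(n)\ge\dim U_n-\max_u\dim(U_n\cap\Gamma_nu).\tag{14}$$

To bound the last term, let $\phi$ be an equivalence between two transformations in the given normal form. We use the following observation. If $v$ is nowhere in $H$, and both $v$ and $\kappa v$ preserve $H$, then $H$ annihilates $\kappa$, so $\kappa$ is constant.

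*Type $\mathrm I_\ell$.* By the observation, $\phi$ multiplies $X$ and $Y$ by constants. These constants determine all derivatives of $\phi$ along the orbits. So $\phi$ is determined by two constants and its restriction to $\{1\}\times\mathbb R^k$, which consists of six functions of $k$ variables.

*Type II.* Since $\phi$ preserves $E'$ and $F'$, it is a product $\phi_1\times\phi_2$. It multiplies $Y$ by a constant. So each $\phi_i$ is determined by this constant and its restriction to $z_i=0$. No functions of three variables occur.

*Type III.* Since $\phi$ preserves $F+D$ and $E'$, it induces a map of the $(x,p)$-plane and a map of $Q$. It also preserves $E'\cap(F+D)=\langle\partial_z\rangle$, so it multiplies $\partial_z$ by a constant $\kappa$. Pulling back the form $\theta_1$ then shows that
$$z\circ\phi=\kappa z+\psi_0(x,p)+\psi_1(q).$$
So $\phi$ is determined by four functions of three variables, together with functions of fewer variables.

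In each case, $\phi$ is determined by $r-2$ functions of $k$ variables, together with functions of fewer variables.

These arguments use a bounded number of differentiations. Hence, if $\phi$ matches only the $n$-jets of the two splittings, the conclusions hold for the $(n-c)$-jet of $\phi$, with $c$ independent of $n$. The $(n-c-1)$-jets of the elements of $U_n\cap\Gamma_nu$ therefore depend on at most $(r-2)n^k/k!+O(n^{k-1})$ parameters. The remaining Taylor coefficients of the data lie in a bounded number of degrees and contribute $O(n^{k-1})$ parameters.

By (14),
$$m(n)\ge2\,n^k/k!-O(n^{k-1}).$$
Together with §5, this shows that each type depends on exactly two functions of $k$ variables. The class of type II constructed here consists of generic transformations. This completes the proofs of Theorems A and B. ∎

## 7. Proof of Theorem C(2)

By Lemma 1(iii), an analytic transformation with $k_D=0$ is generic on a dense open set. There it has a canonical coframe [H1, §5], defined by the normalization
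$$(B_1,B_2)=(\pm1,0),\qquad (B_3,B_4)=(\pm1,0),\qquad (C_1,C_2)=(C_3,C_4)=(0,1).$$
This coframe is determined up to finitely many choices, and it is an algebraic function of a finite jet of the splitting.

Consider collections $\mathcal S$ of such analytic coframes, on connected domains, with $k_D=k_E=k_F=0$. We require $\mathcal S$ to be closed under restriction and under orientation-preserving analytic coordinate changes. Associate to $\mathcal S$ the ideal of differential polynomials in the coframe coefficients that vanish on it.

We prove that every such $\mathcal S$ is covered, in the sense of the theorem, by finitely many systems (1). By the Ritt–Raudenbush theorem, radical differential ideals satisfy the ascending chain condition. So we may assume the claim for all collections with a strictly larger ideal. The empty collection is trivial.

Suppose that the ideal is not prime. The analytic functions on a connected domain form an integral domain, so each member satisfies one of the finitely many prime components. These components are invariant, because the jet groups are connected. Hence $\mathcal S$ is a finite union of collections with larger ideals, and the claim follows.

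Suppose that the ideal is prime, with fraction field $\widetilde K$. The underlying splittings form an irreducible class, and $\widetilde K$ is algebraic over its field $K$. So $\Omega_{\widetilde K/\mathbb R}=\widetilde K\otimes_K\Omega$, and the kernel of $\gamma$ on this space is $\widetilde K\otimes_KN$. This kernel is finite-dimensional by Proposition 5(a).

Let $L_n\subset\widetilde K$ be the field generated over $\mathbb R$ by the structure functions and their coframe derivatives of order at most $n$. Each $I\in L_n$ is a scalar invariant, so
$$\gamma(\delta I)=\sum_i(\partial_iI)\,\nu^i$$
lies in a fixed six-dimensional space. Therefore
$$\operatorname{trdeg}_{\mathbb R}L_n\le\dim_KN+6\qquad\text{for all }n.$$

It follows that $L_{n+1}$ is algebraic over $L_n$ for some $n$. The coframe derivations map $L_n$ into $L_{n+1}$. Differentiating minimal polynomials shows that they map $L_{n+1}$ into itself.

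Let $I=(I^\alpha)$ be the finite list of generators of $L_{n+1}$ given above. The structure functions and the coframe derivatives of the $I^\alpha$ are then rational functions of $I$. This gives a system (1), with a common denominator $\Delta(I)$ that is nonzero in $\widetilde K$.

Every member of $\mathcal S$ on which $\Delta(I)\not\equiv0$ satisfies this system on a dense open set. The remaining members form a collection with a strictly larger ideal, which is covered by the induction hypothesis. ∎
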